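\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Bb}{\mathrm{B}}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
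\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\mr}{mid}

\begin{document}
\title{Computational thresholds for balancing fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $n$ independent fractional Brownian motions with Hurst exponent $H$, one seeks signs that make their signed sum uniformly small. The best signs achieve $n^{1/2-H}$ up to logarithmic factors, but it was not known how close efficient algorithms can come. We give a polynomial-time scheme whose discrepancy is of order $n^{1/2-H}$ for $H<\frac12$, $\sqrt{\log n}$ for $H=\frac12$ and $(\log n)^{-H}$ for $H>\frac12$, which improves the known guarantee for every $H$. We prove that these three orders are optimal among stable algorithms, for a notion of stability that the scheme itself satisfies. For Brownian motion, where the optimum is bounded in probability, we also show that polynomials of degree $D$ cannot go below the order $\sqrt{\log(n/D)}$. The proofs rest on bounds for Gaussian vectors in an arbitrary norm, expressed through small-ball probabilities.
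\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Splitting a family of vectors into two parts with nearly equal sums is the basic problem of discrepancy theory~\cite{Spe85}. Its average-case version was studied for real numbers by Karmarkar, Karp, Lueker and Odlyzko~\cite{KKLO86} and for Gaussian vectors of growing dimension by Turner, Meka and Rigollet~\cite{TMR20}, and it appears in statistical physics as the symmetric binary perceptron~\cite{APZ19}. In these models the best signs can be far better than those found by known efficient algorithms~\cite{BS20,TMR20}. The standard evidence that such a gap is real is a lower bound for stable algorithms, derived from the overlap gap property~\cite{GS17,GKPX22}. For isotropic Gaussian vectors whose dimension is proportional to their number, sharp results of this kind were recently obtained by Huang, Sellke and Sun~\cite{HSS26} and, for matrices, by K{\i}z{\i}lda\u{g} and Li~\cite{KL26}.

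Luo and Xu~\cite{LX26} took the problem to function space. For $n$ independent fractional Brownian motions on $[0,1]$, they showed that the smallest uniform norm of a signed sum is $n^{1/2-H}$ up to logarithmic factors, and that it is bounded in probability when $H=\frac12$. Their polynomial-time algorithms reach $n^{1/2-H}\sqrt{\log n}$ for $H<\frac12$, $(\log n)^{3/2}$ for $H=\frac12$, and $\sqrt{\log n}$ for $H>\frac12$. For Brownian motion they found a pairwise overlap gap just above the optimum, and proved that there is none at any diverging level. They left open both a rigorous hardness theorem and the extension to other Gaussian processes. In particular, nothing ruled out a stable algorithm with bounded discrepancy.

We determine here, for every $H\in(0,1)$, the order that stable algorithms can reach, and we reach it in polynomial time (Theorem~\ref{thm:Main}). For $H<\frac12$ there is no gap. For Brownian motion the threshold is $\sqrt{\log n}$, so that the problem is hard for stable algorithms well beyond the last pairwise overlap gap. For $H>\frac12$ the threshold is $(\log n)^{-H}$, which tends to zero but exceeds the optimum by a power of $n$. One formula explains all three cases. Let $r(s)$ be the radius of the centred ball to which one path gives probability $\E^{-s}$. Changing $u$ signs offers about $\exp\{u\log(\E n/u)\}$ choices, and the scale $u$ costs
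\[
\sqrt u\; r\bigl(u\log(\E n/u)\bigr).
\]
Our scheme pays, up to constants, the sum of these costs over geometric scales, in any norm. Away from $H=\frac12$ one scale dominates. For Brownian motion none does, and the main difficulty is to show that the costs really add up. We do so by bounding the uniform norm from below by a sum of nonlinear wavelet-type coefficients, each of which a stable algorithm fails to make small.

Several ingredients are borrowed. Choosing, in a group of Gaussian vectors, the one best aligned with a residual is the encoding rule for sparse regression codes of Venkataramanan, Sarkar and Tatikonda~\cite{VST14}. Stages of decreasing length go back to Kim and Roche~\cite{KR98}, and the link between small balls and Cameron--Martin approximation to Kuelbs and Li~\cite{KL93}. On the hardness side, we use the positive correlation argument of Huang and Sellke~\cite{HS25}, a conditional first moment bound as in~\cite{HS25,MS25}, and a linear-algebraic version of the ladders of solutions of Wein~\cite{Wei21} and Bresler and Huang~\cite{BH21}.

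Section~\ref{sec:Setting} introduces the class of algorithms, the scheme and the main results, which are proved in Section~\ref{sec:Proofs}. Section~\ref{sec:Applications} applies them to low-degree polynomials and to other Gaussian fields. The classical inequalities that we need are collected in the appendix.

\vspace{0.3cm}
\textbf{Notations}: We write $|\cdot|$ for the Euclidean norm, $\Bb$ for its closed unit ball, $\dH$ for the Hamming distance on $\{\pm1\}^n$, and $\ell(u):=\log(\E n/u)$ for $1\le u\le n$. The map $u\mapsto u\ell(u)$ is increasing, and a Hamming ball of integer radius $u$ has at most $\E^{u\ell(u)}$ points. The positive constants $c,C$ may vary between occurrences. Running times count arithmetic operations, comparisons and square roots of real numbers, as well as Gaussian draws. Covariances and the data-independent parameters of the scheme are regarded as given.

\section{Efficient balancing of Gaussian processes}\label{sec:Setting}

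\subsection{Small-ball radii and stable algorithms}
Let $(E,\|\cdot\|)$ be a separable Banach space and $X=(X_1,\dots,X_n)$ a family of iid centred Gaussian vectors in $E$, not almost surely zero. For $a\in\RR^n$, set $S(a,X):=\sum_i a_iX_i$. An $n\times n$ matrix $Q$ acts on $E^n$ by $(QX)_i:=\sum_jQ_{ij}X_j$. The small-ball radius
\[
r(s):=\inf\left\{\varrho>0:\PP(\|X_1\|\le\varrho)\ge\E^{-s}\right\},\qquad s>0,
\]
is positive and non-increasing, and satisfies
\begin{equation}\label{eq:Radius}
\PP(\|X_1\|<r(s))\le\E^{-s}\le\PP(\|X_1\|\le r(s)).
\end{equation}
For fractional Brownian motion in $E=\mathcal{C}([0,1])$, the small-ball estimates in~\cite{MR95,LS01} read
\begin{equation}\label{eq:SmallBall}
c\,s^{-H}\le r(s)\le C s^{-H},\qquad\text{for all }s\ge1,
\end{equation}
with constants depending on $H$.

An \emph{algorithm} is a measurable map $\Aa(X,\omega)\in\{\pm1\}^n$, where the seed $\omega$ is independent of $X$. Its discrepancy is the norm of $S_\Aa:=S(\Aa(X,\omega),X)$. Given an orthogonal projection $P$ of $\RR^n$, a number $\rho\in[0,1)$ and an independent copy $\widetilde X$ of $X$, consider the perturbed input
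\begin{equation}\label{eq:Perturb}
X':=(\Id-P)X+\rho PX+\sqrt{1-\rho^2}\,P\widetilde X,
\end{equation}
which has the same law as $X$.

\begin{definition}\label{def:Stable}
Let $u\in\{1,\dots,n\}$ and $\delta\ge0$. The algorithm $\Aa$ is \emph{$(u,\delta)$-stable} if there exist an orthogonal projection $P$ and numbers $v\ge\max\{1,u/2\}$ and $0\le\rho\le\E^{-1/v}$ such that every output $\sigma$ of $\Aa$ satisfies $|P\sigma|^2\ge v$, and
\[
\PP\bigl(\dH(\Aa(X,\omega),\Aa(X',\omega))>u\bigr)\le\delta .
\]
\end{definition}

The conditions on $v$ and $\rho$ make the perturbation non-trivial: it must act on a sizeable part of the output, and it must add to the signed sum a fresh term at least comparable to a single summand. No restriction is placed on the running time, and $(P,v,\rho)$ may depend on $u$.

\subsection{Examples}
Two familiar classes fall within this definition.

\begin{example}\label{ex:Noise}
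The choice $P=\Id$, $v=n$, $\rho=\E^{-1/n}$ gives noise stability under Gaussian interpolation, in the spirit of~\cite{GKPX22}: when the correlation of the two inputs is $\E^{-1/n}$, at most $u$ signs change, with probability at least $1-\delta$. This covers rounded low-degree polynomials, as shown in Section~\ref{sec:LowDegree}.
\end{example}

\begin{example}\label{ex:Online}
An online algorithm chooses the $i$-th sign as a function of $X_1,\dots,X_i$ and $\omega$. It is $(u,0)$-stable for every $u$: take for $P$ the projection onto the last $u$ coordinates, $v=u$ and $\rho=0$.
\end{example}

\subsection{The balancing scheme}
We describe the scheme for inputs of the form $X_i=Lg_i$, where $L:\RR^m\to E$ is linear and injective and the $g_i$ are standard Gaussian vectors. We append to each $g_i$ one more independent standard Gaussian coordinate, drawn from the seed, and let $L$ ignore it. From now on $g_i\in\RR^{m+1}$, and $\|x\|_L:=\|Lx\|$ is a seminorm on this space.

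Let $n\ge16$ and define $J$ by $4^{J+1}\le n<4^{J+2}$. For $j=0,\dots,J$, \emph{stage} $j$ consists of
\[
u_j:=4^j\quad\text{groups of}\quad N_j:=2^{J-j+1}\quad\text{indices each}.
\]
Since $\sum_ju_jN_j<4^{J+1}$, all the groups can be taken disjoint in $\{1,\dots,n\}$. For a group $G$, let $\overline g_G$ be the mean of $(g_i)_{i\in G}$, and put $\widehat g_i:=g_i-\overline g_G$ for $i\in G$. Let $a_j$ be the expected maximum of $N_j$ independent standard Gaussian variables. There is an absolute constant $c_0\in(0,\frac12]$ such that $a_j\ge c_0\sqrt{\log N_j}$, and we set
\[
R_j:=2c_0u_j\sqrt{\log N_j}\le 2a_ju_j .
\]

\begin{algorithm}[Multiscale selection]\label{algo:Main}
Fix a tolerance $\eta>0$, and break ties by the smallest index.
\begin{enumerate}
\item Compute $y_J:=\sum_{i=1}^ng_i-2\sum_G\overline g_G$, where $G$ runs over the groups of all stages.
\item For $j=J,J-1,\dots,0$:
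\begin{enumerate}[(a)]
\item by a fixed deterministic rule, find $h_j\in R_j\Bb$ such that
\[
\|y_j-h_j\|_L\le\min_{h\in R_j\Bb}\|y_j-h\|_L+\eta;
\]
\item if $j\ge1$, change the last coordinate of $h_j$ so that $|h_j|=2a_ju_j$, and in each group $G$ of stage $j$ select the index $i_G$ that maximises $\langle\widehat g_i,h_j\rangle$;
\item if $j=0$, select in the only group $G$ the index $i_G$ that minimises $\|h_0-2\widehat g_i\|_L$;
\item set $y_{j-1}:=h_j-2\sum_{G}\widehat g_{i_G}$, where $G$ runs over the groups of stage $j$.
\end{enumerate}
\item Give the sign $-1$ to the selected indices and $+1$ to all the others.
\end{enumerate}
\end{algorithm}

Each stage thus accepts the part $y_j-h_j$ of the current residual, which is small in the norm of interest. It cancels the part $h_j$ on average, and hands the resulting fluctuation to the next stage. Our main result concerns the rate
\[
\psi_H(n):=
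\begin{cases}
n^{1/2-H}, & \text{if } 0<H<\frac12,\\
\sqrt{\log n}, & \text{if } H=\frac12,\\
(\log n)^{-H}, & \text{if } \frac12<H<1.
\end{cases}
\]

\begin{theorem}\label{thm:Main}
Let $X_1,\dots,X_n$ be independent fractional Brownian motions on $[0,1]$ with Hurst exponent $H\in(0,1)$. There exist $c,C>0$, depending only on $H$, such that the following hold for all large $n$.
\begin{enumerate}[(i)]
\item Algorithm~\ref{algo:Main}, applied to the values of the paths on a grid of polynomial size, runs in polynomial time, is $(u,0)$-stable for every integer $u\in[2,n/8]$, and satisfies
\[
\PP\bigl(\|S_\Aa\|_\infty>C\psi_H(n)\bigr)\le Cn^{-c}.
\]
\item Any algorithm that is $(u,\delta)$-stable for every integer $u\in[2,n/8]$ satisfies
\[
\PP\bigl(\|S_\Aa\|_\infty\le c\,\psi_H(n)\bigr)\le2\sqrt{\delta+n^{-1/4}}.
\]
\end{enumerate}
\end{theorem}

Part~(ii) uses much less than stability at all scales. For $H<\frac12$ it needs none, for $H>\frac12$ any one bounded value of $u$ suffices, and for $H=\frac12$ only the range $[n^{1/2},n^{3/4}]$ is involved. The theorem follows from three more precise statements, the first two of which hold in every norm.

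\begin{theorem}\label{thm:Upper}
There exist absolute constants $c,C>0$ such that, whatever $E$ and $L$, Algorithm~\ref{algo:Main} satisfies
\[
\|S_\Aa\|\le10\sum_{j=0}^J\sqrt{u_j}\;r\bigl(c\,u_j\ell(u_j)\bigr)+(J+1)\eta
\]
with probability at least $1-Cn^{-c}$. It is $(u,0)$-stable, with $\rho=0$, for every integer $u\in[2,n/8]$.
\end{theorem}

\begin{theorem}\label{thm:Lower}
Let $\Aa$ be $(u,\delta)$-stable and set $w:=v(1-\rho^2)$. Then $w\ge\frac12$ and
\begin{equation}\label{eq:LowerA}
\PP\Bigl(\|S_\Aa\|<\sqrt w\;r\bigl(2u\ell(u)\bigr)\Bigr)\le\sqrt{\delta+1/n}.
\end{equation}
If $u\ge\sqrt n$, then also
\begin{equation}\label{eq:LowerB}
\PP\Bigl(\|S_\Aa\|<\tfrac12\sqrt u\;r\bigl(23u\ell(u)\bigr)\Bigr)\le\sqrt{\delta+u/n}.
\end{equation}
\end{theorem}

When $\rho=0$ one has $w\ge u/2$, so~\eqref{eq:LowerA} recovers the cost of the scale $u$ in Theorem~\ref{thm:Upper}, up to the constants in front of and inside $r$. The bound~\eqref{eq:LowerB} does so even under the very weak perturbation of Example~\ref{ex:Noise}. For Brownian motion each of these costs is bounded, and they have to be combined.

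\begin{theorem}\label{thm:Brownian}
Let $X_1,\dots,X_n$ be standard Brownian motions on $[0,1]$, and $n^{-1/4}\le\lambda\le\E^{-7}$. If $\Aa$ is $(u,\delta)$-stable for every integer $u\in[\lambda^2n,\lambda n]$, then
\[
\PP\left(\|S_\Aa\|_\infty\le\frac{\sqrt{\log(1/\lambda)}}{6000}\right)\le2\sqrt{\delta+\lambda}.
\]
\end{theorem}

\section{Discrepancy bounds for a family of Gaussian processes}\label{sec:Proofs}

\subsection{Discrepancy and stability of the scheme}
We first show that a Gaussian vector splits into a part that is small for $\|\cdot\|_L$ and a part that is not too long in the Euclidean norm. For $s>0$, let $K_s:=\{x\in\RR^{m+1}:\|x\|_L\le r(s)\}$.

\begin{lemma}\label{lem:Split}
Let $g$ be a standard Gaussian vector in $\RR^{m+1}$, $s>0$ and $t:=\sqrt{2s}$. Then
\[
\PP(g\notin K_s+2t\Bb)\le\E^{-s}\qquad\text{and}\qquad \E^{-s}\Bb\subset K_s.
\]
\end{lemma}

\begin{proof}
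Let $\Phi$ be the standard Gaussian distribution function. By~\eqref{eq:Radius}, $\PP(g\in K_s)\ge\E^{-s}\ge\Phi(-t)$. Theorem~\ref{thm:Gauss}(i) then gives $\PP(g\in K_s+2t\Bb)\ge\Phi(t)\ge1-\E^{-s}$. The set $K_s$ is closed, convex and symmetric. If it missed a point of $\E^{-s}\Bb$, it would lie in a centred slab of half-width at most $\E^{-s}$. Such a slab has probability at most $\sqrt{2/\pi}\,\E^{-s}$, which contradicts~\eqref{eq:Radius}.
\end{proof}

In the rest of this subsection,
\[
s_j:=\frac{c_0^2}{128}u_j\log N_j\qquad\text{and}\qquad t_j:=\sqrt{2s_j},\qquad\text{so that}\qquad 16\,t_j\sqrt{u_j}=R_j .
\]
The centred families $(\widehat g_i)_{i\in G}$ are independent across groups. They are also independent of the group means and of the vectors outside the groups, hence of $y_J$. In particular, $h_j$ is independent of the centred families of stage $j$.

\begin{proposition}\label{prop:Stage}
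For each $j\in\{0,\dots,J\}$, we have $\|y_j-h_j\|_L\le4\sqrt{u_j}\,r(s_j)+\eta$ with probability at least $1-5\E^{-s_j}$.
\end{proposition}

\begin{proof}
Changing the last coordinate of $h_j$ does not affect $\|y_j-h_j\|_L$. It therefore suffices to prove that
\begin{equation}\label{eq:Goal}
\PP\bigl(y_j\notin4\sqrt{u_j}\,K_{s_j}+R_j\Bb\bigr)\le5\E^{-s_j}.
\end{equation}
In $y_J$, each $g_i$ has a coefficient in $[0,1]$. Thus $y_J\sim\Nn(0,w\,\Id)$ with $w\le n<16u_J$, and Lemma~\ref{lem:Split} gives~\eqref{eq:Goal} for $j=J$.

Let now $j<J$, and condition on $h_{j+1}$. Put $\theta:=h_{j+1}/|h_{j+1}|$ and let $\Pi$ be the projection onto $\theta^\perp$. In a group $G$ of stage $j+1$, the numbers $\langle\widehat g_i,\theta\rangle$ are distributed as $\xi_i-\overline\xi_G$, for independent standard Gaussian variables $\xi_i$ with mean $\overline\xi_G$ over $G$. They determine $i_G$, and they are independent of the vectors $\Pi\widehat g_i$, each of which has law $\Nn(0,(1-1/N_{j+1})\Pi)$. Hence $y_j$ has the conditional law of
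\[
\mu\theta+\sqrt w\,\Pi g=\sqrt w\,g+\bigl(\mu-\sqrt w\langle g,\theta\rangle\bigr)\theta,
\]
where $g$ is a standard Gaussian vector, $w:=4u_{j+1}(1-1/N_{j+1})\le16u_j$, and
\[
\mu:=2a_{j+1}u_{j+1}-2\sum_G\max_{i\in G}\bigl(\xi_i-\overline\xi_G\bigr).
\]
The variable $\mu$ is centred. The sum above is a maximum of linear forms in $(\xi_i)$ of norm at most $\sqrt{u_{j+1}}$, so $\mu$ is Lipschitz with constant $2\sqrt{u_{j+1}}=4\sqrt{u_j}$. By Theorem~\ref{thm:Gauss}(ii) and Lemma~\ref{lem:Split}, outside an event of probability at most $5\E^{-s_j}$,
\[
|\mu|\le4t_j\sqrt{u_j},\qquad|\langle g,\theta\rangle|\le t_j,\qquad g\in K_{s_j}+2t_j\Bb .
\]
The vector above then lies in $4\sqrt{u_j}\,K_{s_j}+16t_j\sqrt{u_j}\,\Bb$, which is~\eqref{eq:Goal}.
\end{proof}

A linear selection rule in the last stage would leave an error as large as one summand. This is why step~(c) searches for a nearest neighbour instead.

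\begin{proposition}\label{prop:Last}
We have $\|y_{-1}\|_L\le6r(s_0)$ with probability at least $1-2\E^{-s_0}$.
\end{proposition}

\begin{proof}
Write $N:=N_0\ge4$ and let $G$ be the group of stage $0$. Since $c_0\le\frac12$, we have $|h_0|^2\le\log N$, $s_0\le\frac{1}{512}\log N$ and $t_0\le\frac1{16}\sqrt{\log N}$. Let $z\sim\Nn(0,\Id/N)$ be independent of everything else. The vectors $(\widehat g_i+z)_{i\in G}$ are iid standard Gaussian and independent of $h_0$. By Theorem~\ref{thm:Gauss}(iii), each of them falls in $\frac12h_0+K_{s_0}$ with conditional probability at least $\exp(-|h_0|^2/8-s_0)\ge N^{-1/4}$. The probability that none does is at most $\exp(-N^{3/4})\le\E^{-s_0}$. Otherwise, by minimality of $i_G$,
\[
\|y_{-1}\|_L\le2r(s_0)+2\|z\|_L .
\]
By both parts of Lemma~\ref{lem:Split}, with probability at least $1-\E^{-s_0}$,
\[
\|z\|_L\le N^{-1/2}\bigl(1+2t_0\E^{s_0}\bigr)r(s_0)\le2r(s_0).\qedhere
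\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Upper}]
If $\sigma$ is the output, then
\[
\sum_{i=1}^n\sigma_ig_i=y_J-2\sum_G\widehat g_{i_G}=y_J-\sum_{j=0}^J(h_j-y_{j-1})=\sum_{j=0}^J(y_j-h_j)+y_{-1}.
\]
Propositions~\ref{prop:Stage} and~\ref{prop:Last} bound $\|S_\Aa\|$ by $10\sum_j\sqrt{u_j}\,r(s_j)+(J+1)\eta$, outside an event of probability at most $7\sum_j\E^{-s_j}$. From $n<4^{J+2}$ we get $\ell(u_j)\le6\log N_j$, so that $s_j\ge c\,u_j\ell(u_j)\ge c\log(\E n)$ for an absolute constant $c>0$. As $r$ is non-increasing and $J\le\log n$, the first claim follows.

For stability, list the groups by decreasing stage and consider the last $k:=\lfloor u/2\rfloor$ of them; there are at least $u_J>n/16\ge k$ groups in all. Let $P$ project onto the vectors that are supported on these $k$ groups and sum to zero on each of them. Any output has exactly one negative sign per group, so that
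\[
|P\sigma|^2=\sum_G4\Bigl(1-\frac1{|G|}\Bigr)\ge2k=:v\ge\max\{1,u/2\},
\]
where the sum is over these $k$ groups. The perturbation~\eqref{eq:Perturb} leaves all the group means unchanged, as well as all the vectors outside these groups. It therefore changes neither $y_J$ nor the index selected in any earlier group. Each of the last $k$ groups contributes at most two changes of sign, hence at most $u$ signs change.
\end{proof}

\subsection{Stable algorithms along a Gaussian chain}
The Brownian case will require target sets other than balls. For a Borel set $A\subset E$ and $w>0$, we therefore introduce the concentration function
\[
\kappa(A,w):=\sup_{x\in E}\PP\bigl(x+\sqrt w\,X_1\in A\bigr).
\]
It is non-increasing in $w$, as one sees by conditioning on an independent Gaussian summand.

Throughout this subsection, $\Aa$ is $(u,\delta)$-stable with parameters $(P,v,\rho)$, and $p:=\PP(S_\Aa\in A)$. Iterating~\eqref{eq:Perturb} with independent copies $\widetilde X^1,\widetilde X^2,\dots$ gives a stationary and reversible Markov chain $(X^t)_{t\ge0}$ with $X^0=X$, independent of $\omega$. Put $\sigma^t:=\Aa(X^t,\omega)$ and
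\[
\Ee_T:=\bigl\{S(\sigma^t,X^t)\in A\text{ for }0\le t\le T\bigr\}\cap\bigl\{\dH(\sigma^{t-1},\sigma^t)\le u\text{ for }1\le t\le T\bigr\}.
\]
The next lemma is a form of the positive correlation property of Huang and Sellke~\cite{HS25}.

\begin{lemma}\label{lem:Positive}
We have $\PP(\Ee_1)\ge p^2-\delta$, and $\PP(\Ee_T)\ge\PP(\Ee_1)^T$ whenever $T$ is a power of two.
\end{lemma}

\begin{proof}
The pair $(X^0,X^1)$ can be realised by applying the perturbation with parameter $\sqrt\rho$ twice, independently, to a common input. Given this input and $\omega$, the events $\{S(\sigma^0,X^0)\in A\}$ and $\{S(\sigma^1,X^1)\in A\}$ are independent and equally likely. By Jensen's inequality they occur together with probability at least $p^2$, and stability gives the first claim. Next, given $(X^T,\omega)$, the paths $(X^T,X^{T-1},\dots,X^0)$ and $(X^T,X^{T+1},\dots,X^{2T})$ are iid by reversibility. The event $\Ee_{2T}$ imposes the same condition on both, whence $\PP(\Ee_{2T})\ge\PP(\Ee_T)^2$.
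\end{proof}

\begin{proposition}\label{prop:OneStep}
With $w=v(1-\rho^2)$, we have $p^2\le\delta+\E^{u\ell(u)}\kappa(A,w)$.
\end{proposition}

\begin{proof}
Condition on $(X^0,\omega)$. On $\Ee_1$, the output $\sigma^1$ is one of the at most $\E^{u\ell(u)}$ signings $\tau$ such that $\dH(\tau,\sigma^0)\le u$ and $|P\tau|^2\ge v$. For each of them, $S(\tau,X^1)$ is the sum of a known vector and of $\sqrt{1-\rho^2}\,S(P\tau,\widetilde X^1)$, which has the law of $\sqrt{1-\rho^2}\,|P\tau|X_1$. A union bound gives $\PP(\Ee_1)\le\E^{u\ell(u)}\kappa(A,w)$, and Lemma~\ref{lem:Positive} concludes.
\end{proof}

One step of the chain may bring a fresh variance of order one only. The following result gains a variance of order $u$ by following the chain for a long time. Whenever the output moves away from its own past, the move itself creates that variance; whenever it does not, the accumulated noise does.

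\begin{proposition}\label{prop:Ladder}
If $u\ge\sqrt n$ and $\kappa(A,u/4)\le\E^{-23u\ell(u)}$, then $p^2\le\delta+u/n$.
\end{proposition}

\begin{proof}
Write $\ell:=\ell(u)\ge1$. Consider a sequence $(t_k,\tau_k)_{0\le k\le u}$ of integer times and signings, with $t_0=0$ and $|P\tau_k|^2\ge v$ for all $k$, and set
\[
V_k:=\operatorname{span}\bigl\{P\tau_l,\ (\Id-P)\tau_l:\ l<k\bigr\}.
\]
We call the sequence a \emph{ladder} if, for each $k=1,\dots,u$,
\begin{enumerate}[(a)]
\item $1\le t_k-t_{k-1}\le u$;
\item $\dist(\tau_k,V_k)\le3\sqrt u$;
\item $\dist(\tau_k,V_k)\ge\sqrt u$ or $t_k-t_{k-1}=u$.
\end{enumerate}
Distances here are Euclidean. A ladder is \emph{realised} if $Y_k:=S(\tau_k,X^{t_k})\in A$ for every $k$. Let $T$ be the power of two in $[u^2,2u^2)$.

\smallskip
\noindent\textit{Step 1: on $\Ee_T$, some ladder is realised.}
Start from $\tau_0:=\sigma^0$. Given the first $k$ terms, let $t_k$ be the first time after $t_{k-1}$ for which (c) holds with $\tau_k:=\sigma^{t_k}$. Then (a) holds, and $t_k\le u^2\le T$. Since $\sigma^{t_{k-1}}\in V_k$, the minimality of $t_k$ gives $\dist(\sigma^{t_k-1},V_k)<\sqrt u$. Moreover $|\sigma^{t_k}-\sigma^{t_k-1}|\le2\sqrt u$, which proves (b).

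\smallskip
\noindent\textit{Step 2: there are at most $\E^{21u^2\ell}$ ladders.}
Fix the first $k$ terms. As $\dim V_k\le2u$, the ball of radius $\sqrt n$ in $V_k$ has a $\sqrt u$-net with at most
\[
\bigl(1+2\sqrt{n/u}\bigr)^{2u}\le(9n/u)^u\le\E^{3u\ell}
\]
points. By (b), $|\tau_k-z|\le4\sqrt u$ for some $z$ in the net. Each coordinate at which $\tau_k$ differs from the sign of $z$ contributes at least $1$ to $|\tau_k-z|^2$, so there are at most $16u$ of them. This leaves at most $\E^{16u\ell}$ signings for each $z$; if $16u>n$, this is simply because $2^n\le\E^{16u}$. There are at most $u\le\E^{u\ell}$ choices for $t_k$, hence at most $\E^{20u\ell}$ for the pair $(t_k,\tau_k)$. Finally, $\tau_0$ takes at most $2^n\le\E^{u^2\ell}$ values, since $u^2\ge n$.

\smallskip
\noindent\textit{Step 3: a given ladder is realised with probability at most $\kappa(A,u/4)^u$.}
Each $Y_k$ is a linear combination, with deterministic real coefficients, of the iid vectors $X^0_i$ and $\widetilde X^t_i$. Orthogonalising the coefficient vectors shows that $Y_k$ is a linear combination of $Y_0,\dots,Y_{k-1}$ plus an independent vector with the law of $\sqrt{w_k}X_1$. The number $w_k$ depends only on the coefficients. It is the conditional variance of $Y_k$ given $Y_0,\dots,Y_{k-1}$ in the scalar model $E=\RR$, $X_1\sim\Nn(0,1)$, and it is enough to prove that $w_k\ge u/4$ for $k\ge1$. In the scalar model, with $Q:=\Id-P+\rho P$,
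\[
\operatorname{Cov}\bigl(\langle a,X^t\rangle,\langle b,X^{t'}\rangle\bigr)=\bigl\langle a,Q^{|t-t'|}b\bigr\rangle,\qquad\text{for }a,b\in\RR^n .
\]

Suppose first that $\dist(\tau_k,V_k)\ge\sqrt u$, and write $\tau_k=\tau'+\tau''$ with $\tau'\in V_k$ and $\tau''\perp V_k$. The space $V_k$ contains $\tau_0,\dots,\tau_{k-1}$ and is invariant under $Q$. Hence $\langle\tau'',X^{t_k}\rangle$ is independent of $(Y_0,\dots,Y_{k-1},\langle\tau',X^{t_k}\rangle)$, and $w_k\ge|\tau''|^2\ge u$.

Otherwise $t_k-t_{k-1}=u$. Conditioning on the whole chain up to time $t_{k-1}$ can only lower the variance, so
\[
w_k\ge(1-\rho^{2u})|P\tau_k|^2\ge v\bigl(1-\E^{-2u/v}\bigr)\ge\frac u2\bigl(1-\E^{-4}\bigr)\ge\frac u4,
\]
where we used $v\ge u/2$ and the fact that $v\mapsto v(1-\E^{-2u/v})$ is increasing.

\smallskip
The three steps give $\PP(\Ee_T)\le\E^{-2u^2\ell}$. By Lemma~\ref{lem:Positive},
\[
p^2-\delta\le\PP(\Ee_T)^{1/T}\le\E^{-\ell}\le u/n.\qedhere
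\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lower}]
Since $v\ge1$, we have $w\ge v(1-\E^{-2/v})\ge1-\E^{-2}\ge\frac12$. For any $w',s>0$, Theorem~\ref{thm:Gauss}(iv) and~\eqref{eq:Radius} show that the open centred ball $A$ of radius $\sqrt{w'}\,r(s)$ satisfies $\kappa(A,w')\le\E^{-s}$. With $w'=w$ and $s=2u\ell(u)$, Proposition~\ref{prop:OneStep} gives~\eqref{eq:LowerA}, because $u\ell(u)\ge\log n$. With $w'=u/4$ and $s=23u\ell(u)$, Proposition~\ref{prop:Ladder} gives~\eqref{eq:LowerB}.
\end{proof}

\subsection{Adding up the scales for Brownian motion}
The uniform norm does not control the sum over scales of the mean absolute Haar coefficients of a function. It does control the analogous sum when local averages are replaced by local midranges. For $f\in\mathcal{C}([0,1])$ and a closed interval $I$, write
\[
\osc_If:=\max_If-\min_If\qquad\text{and}\qquad\mr_If:=\tfrac12\Bigl(\max_If+\min_If\Bigr).
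\]
Let $\Ii_k$ be the family of the $4^k$ intervals $[(i-1)4^{-k},i4^{-k}]$, $1\le i\le4^k$. Denote by $I_1,\dots,I_4$ the four closed quarters of $I$, from left to right, and define
\[
\Delta_k(f):=4^{-k}\sum_{I\in\Ii_k}\bigl|\mr_{I_3}f-\mr_{I_1}f\bigr| .
\]

\begin{lemma}\label{lem:Sum}
For any $f\in\mathcal{C}([0,1])$, we have $\sum_{k\ge0}\Delta_k(f)\le4\|f\|_\infty$.
\end{lemma}

\begin{proof}
For any interval $I$,
\[
\osc_If\ge\max\Bigl\{\max_{I_1}f-\min_{I_3}f,\ \max_{I_3}f-\min_{I_1}f\Bigr\}=\frac{\osc_{I_1}f+\osc_{I_3}f}{2}+\bigl|\mr_{I_3}f-\mr_{I_1}f\bigr|,
\]
and clearly $\osc_If\ge\frac12(\osc_{I_2}f+\osc_{I_4}f)$. Take the mean of these two inequalities and average over $I\in\Ii_k$. With $O_k:=4^{-k}\sum_{I\in\Ii_k}\osc_If$, this gives $O_k\ge O_{k+1}+\frac12\Delta_k(f)$. Summing over $k$ and using $O_0\le2\|f\|_\infty$ proves the lemma.
\end{proof}

Although $\Delta_k$ is nonlinear, the gap between $I_1$ and $I_3$ makes it affine in the right Gaussian coordinates before absolute values are taken.

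\begin{lemma}\label{lem:Anti}
Let $X_1$ be a standard Brownian motion and $M:=4^k$. For all $\eps,w>0$,
\[
\kappa\bigl(\{\Delta_k\le\eps\},w\bigr)\le\Bigl(5\eps\sqrt{M/w}\Bigr)^M .
\]
\end{lemma}

\begin{proof}
For $I\in\Ii_k$, let $\zeta_I$ be the increment of $X_1$ over $I_2$. Let $\phi_I$ be the continuous function that equals $0$ to the left of $I_2$, equals $1$ to its right, and is affine on $I_2$. The $\zeta_I$ are iid with law $\Nn(0,1/(4M))$, and they are independent of $Z:=X_1-\sum_I\zeta_I\phi_I$.

Fix $x\in\mathcal{C}([0,1])$ and put $F:=x+\sqrt wX_1$. On $I$, every $\phi_{I'}$ with $I'\ne I$ is constant, while $\phi_I$ equals $0$ on $I_1$ and $1$ on $I_3$. Adding a constant to a function shifts its midrange by that constant, so
\[
\mr_{I_3}F-\mr_{I_1}F=\sqrt w\,\zeta_I+b_I,
\]
where $b_I$ depends only on $x$ and $Z$. Given $Z$, the event $\{\Delta_k(F)\le\eps\}$ thus forces $(\sqrt w\zeta_I)_I$ into a fixed $\ell_1$-ball of radius $M\eps$ in $\RR^M$. This ball has volume $(2M\eps)^M/M!\le(2\E\eps)^M$, and the density of the vector is at most $(2M/(\pi w))^{M/2}$. It remains to note that $2\E\sqrt{2/\pi}<5$.
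\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Brownian}]
Set $\Lambda:=3\log(1/\lambda)$, so that $\ell(u)\le\Lambda$ whenever $u\ge\lambda^2n$. Let
\[
\Kk:=\Bigl\{k\ge0:\ 2\lambda^2n\le\frac{4^k}{23\Lambda}\le\lambda n\Bigr\}\qquad\text{and}\qquad\eps:=\frac1{200\sqrt\Lambda}.
\]
Since $\lambda\le\E^{-7}$, we have $|\Kk|\ge\log_4(1/(2\lambda))-1\ge\frac12\log(1/\lambda)$. For $k\in\Kk$, take $M:=4^k$ and $u:=\lfloor M/(23\Lambda)\rfloor$. Then $\sqrt n\le\lambda^2n\le u\le\lambda n$ and $23u\ell(u)\le M\le46\Lambda u$. Lemma~\ref{lem:Anti} yields
\[
\kappa\bigl(\{\Delta_k\le\eps\},u/4\bigr)\le\bigl(10\eps\sqrt{46\Lambda}\bigr)^M\le\E^{-M}\le\E^{-23u\ell(u)},
\]
and Proposition~\ref{prop:Ladder} gives $\PP(\Delta_k(S_\Aa)\le\eps)\le\sqrt{\delta+\lambda}$. By Markov's inequality, with probability at least $1-2\sqrt{\delta+\lambda}$, we have $\Delta_k(S_\Aa)>\eps$ for at least half of the $k\in\Kk$. On this event, Lemma~\ref{lem:Sum} shows that
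\[
\|S_\Aa\|_\infty\ge\frac{|\Kk|\eps}{8}\ge\frac{\sqrt{\log(1/\lambda)}}{3200\sqrt3}>\frac{\sqrt{\log(1/\lambda)}}{6000}.\qedhere
\]
\end{proof}

\subsection{Passing to continuous paths and proof of Theorem~\ref{thm:Main}}\label{sec:ProofMain}
It remains to discretise the paths, to bound the running time and to evaluate the rates.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
(i) Let $\beta:=H/2$ and $m:=\lceil n^{3/\beta}\rceil$. The $\beta$-H\"older seminorm $|X_i|_\beta$ is integrable. For every signing $\sigma$,
\[
\|S(\sigma,X)\|_\infty\le\max_{1\le k\le m}|S(\sigma,X)(k/m)|+n^{-3}\sum_{i=1}^n|X_i|_\beta,
\]
and by Markov's inequality the last term is at most $1/n$ with probability at least $1-C/n$. Write the vector of the grid values of $X_i$ as $Lg_i$, where $L$ is the Cholesky factor of its covariance matrix. We run Algorithm~\ref{algo:Main} in $\RR^m$, with the maximum norm and $\eta=1/n$. Restriction to the grid commutes with the perturbation~\eqref{eq:Perturb}, so stability follows from Theorem~\ref{thm:Upper}.

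The rows of $L$ have Euclidean norm at most one. In step~(a), the function $h\mapsto\|y_j-h\|_L$ is therefore convex and $1$-Lipschitz, on a ball of radius $R_j\le n$. The projected subgradient method reaches accuracy $\eta$ in $O(R_j^2/\eta^2)=O(n^4)$ iterations~\cite[Section~3.2]{Nes04}. The other steps are elementary linear algebra, so the running time is polynomial.

Restriction to the grid can only decrease the small-ball radius. Theorem~\ref{thm:Upper} and~\eqref{eq:SmallBall}, together with $\ell(u_j)\ge J-j+1$, then give, with probability at least $1-Cn^{-c}$,
\[
\|S_\Aa\|_\infty\le C\sum_{j=0}^J\frac{2^{j(1-2H)}}{(J-j+1)^H}+\frac{J+2}{n}.
\]
For $H<\frac12$ the sum is at most $C2^{J(1-2H)}\le Cn^{1/2-H}$. For $H=\frac12$ it is at most $2\sqrt{J+1}$. For $H>\frac12$, the inequality $(j+1)(J-j+1)\ge J+1$ bounds it by $C(J+1)^{-H}$. Since $J+1$ is of order $\log n$, this proves (i).

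(ii) For $H<\frac12$, we use the first moment bound, as in~\cite{LX26}. Each signed sum has the law of $\sqrt nX_1$, so some signing has norm less than $\sqrt n\,r(n)$ with probability at most $2^n\E^{-n}$, and~\eqref{eq:SmallBall} concludes. For $H=\frac12$, apply Theorem~\ref{thm:Brownian} with $\lambda=n^{-1/4}$. For $H>\frac12$, apply~\eqref{eq:LowerA} with $u=2$, and then~\eqref{eq:SmallBall}.
\end{proof}

\section{Applications}\label{sec:Applications}

\subsection{Low-degree polynomials}\label{sec:LowDegree}
Low-degree polynomials are a common proxy for fast algorithms~\cite{Wei21,HS25}. Let $f:E^n\to\RR^n$ have its coordinates in the sum of the Wiener chaoses of $X$ of order at most $D$; any polynomial of degree at most $D$ in finitely many values of the paths is of this form. Assume that $\EE|f(X)|^2\le Kn$. Following~\cite{HS25}, we round $f$ by giving the $i$-th path the sign of $f_i(X)-U_i$, where the $U_i$ are independent and uniform on $[-1,1]$.

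\begin{corollary}\label{cor:LowDegree}
Let $X_1,\dots,X_n$ be fractional Brownian motions with $H\ge\frac12$, and $1\le D\le n$. There exist $c,C>0$, depending only on $H$ and $K$, such that, with probability at least $1-C(D/n)^{1/12}$,
\[
\|S_\Aa\|_\infty\ge
\begin{cases}
c\sqrt{\log(n/D)}, & \text{if }H=\frac12,\\
c\,n^{1/2-H}(n/D)^{(2H-1)/8}, & \text{if }H>\frac12.
\end{cases}
\]
\end{corollary}

\begin{proof}
Use the perturbation of Example~\ref{ex:Noise}. The Ornstein--Uhlenbeck operator multiplies the $k$-th chaos by $\rho^k$, so $\EE|f(X)-f(X')|^2\le2(1-\rho^D)Kn\le2KD$. The $i$-th sign changes with conditional probability at most $\frac12|f_i(X)-f_i(X')|$. By the Cauchy--Schwarz inequality, the expected number of changes is at most $\sqrt{KDn}$. With $\lambda:=(D/n)^{1/6}\ge n^{-1/4}$, Markov's inequality shows that $\Aa$ is $(u,\sqrt K\lambda)$-stable for every integer $u\in[\lambda^2n,n]$.

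We may assume $\lambda\le\E^{-7}$, as the claim is otherwise void for $C$ large. For $H=\frac12$, Theorem~\ref{thm:Brownian} now applies. For $H>\frac12$, we use~\eqref{eq:LowerB} with $u=\lceil\lambda^2n\rceil$. By~\eqref{eq:SmallBall}, the radius there is at least
\[
c\,n^{1/2-H}\lambda^{1-2H}\bigl(1+2\log(1/\lambda)\bigr)^{-H}\ge c'\,n^{1/2-H}\lambda^{3(1-2H)/4}.\qedhere
\]
\end{proof}

For Brownian motion, polynomials of any degree $o(n)$ thus have a discrepancy that diverges in probability, whereas the optimum is bounded in probability by~\cite{LX26}. Up to degree $n^{1-\eps}$, for fixed $\eps>0$, they cannot improve on the order $\sqrt{\log n}$ of Algorithm~\ref{algo:Main}.

\subsection{Other Gaussian fields}
Outside the critical case, the proof of Theorem~\ref{thm:Main} uses only H\"older continuity and~\eqref{eq:SmallBall}.

\begin{corollary}\label{cor:Fields}
Let $X_1$ be a centred Gaussian field on $[0,1]^d$ whose paths are $\beta$-H\"older continuous for some $\beta>0$. Assume that, in the uniform norm, $cs^{-\nu}\le r(s)\le Cs^{-\nu}$ for some $\nu>0$ and all $s\ge1$. Extend the definition of $\psi_\nu$ to $\nu\ge1$ by $\psi_\nu(n):=(\log n)^{-\nu}$. Then Theorem~\ref{thm:Main}(i) holds with the rate $\psi_\nu$, and so does Theorem~\ref{thm:Main}(ii) if $\nu\ne\frac12$. The constants depend on the law of $X_1$.
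\end{corollary}

\begin{proof}
The H\"older seminorm is integrable by Fernique's theorem. Take a grid of mesh at most $n^{-3/\beta}$, and for $L$ an injective factor of the covariance matrix on this grid. The rows of $L$ have norm at most $\sup_t\EE[X_1(t)^2]^{1/2}$. The rest of Section~\ref{sec:ProofMain} applies with $\nu$ in place of $H$.
\end{proof}

For L\'evy's fractional Brownian field, $\nu=H/d$ by~\cite{SW95}. When $d\ge2$, the scheme therefore finds signs of optimal order in polynomial time for every $H\in(0,1)$. For the Riemann--Liouville process $\int_0^t(t-s)^{H-1/2}\mathrm{d}W_s$, where $W$ is a Brownian motion, $\nu=H$ for every $H>0$ by~\cite{LiS05}. The threshold $(\log n)^{-H}$ thus persists for all $H>\frac12$, including iterated integrals of Brownian motion.

\subsection{Summary and conclusion}
For fractional Brownian motion, the orders of magnitude are as follows.

\begin{center}
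\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
 & $H<\frac12$ & $H=\frac12$ & $H>\frac12$\\
\hline
Best signs~\cite{LX26} & $n^{1/2-H+o(1)}$ & $1$ & $n^{1/2-H+o(1)}$\\
Polynomial time~\cite{LX26} & $n^{1/2-H}\sqrt{\log n}$ & $(\log n)^{3/2}$ & $\sqrt{\log n}$\\
Algorithm~\ref{algo:Main}, and stable lower bound & $n^{1/2-H}$ & $\sqrt{\log n}$ & $(\log n)^{-H}$\\
\hline
\end{tabular}
\end{center}

For $H\ge\frac12$, the lower bounds concern stable algorithms, and we do not claim them for all polynomial-time algorithms. The scheme is stable in the sense of Definition~\ref{def:Stable}, but we have not shown it to be a low-degree polynomial. For $H>\frac12$, Corollary~\ref{cor:LowDegree} separates polynomials of degree $n^{1-\eps}$ from the optimum by a power of $n$, without reaching $(\log n)^{-H}$. Finally, at the critical exponent $\nu=\frac12$, we have matched the upper bound only for Brownian motion in the uniform norm.

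\appendix
\section{Gaussian inequalities}

The following results are classical, and can be found in~\cite{Bog98,LS01}. We denote by $\gamma$ the standard Gaussian measure on $\RR^m$ and by $\Phi$ the standard Gaussian distribution function.

\begin{theorem}\label{thm:Gauss}\
\begin{enumerate}[(i)]
\item (Borell, Sudakov--Tsirelson) If $A\subset\RR^m$ is closed and $\gamma(A)\ge\Phi(a)$, then $\gamma(A+t\Bb)\ge\Phi(a+t)$ for all $t\ge0$.
\item (Concentration) If $F:\RR^m\to\RR$ is $b$-Lipschitz, then $\gamma(|F-\int F\,\mathrm{d}\gamma|>bt)\le2\E^{-t^2/2}$ for all $t\ge0$.
\item (Shift inequality) If $A\subset\RR^m$ is a symmetric Borel set, then $\gamma(h+A)\ge\E^{-|h|^2/2}\gamma(A)$ for all $h\in\RR^m$.
\item (Anderson) If $Z$ is a centred Gaussian vector in a separable Banach space $E$ and $A\subset E$ is a symmetric convex Borel set, then $\PP(x+Z\in A)\le\PP(Z\in A)$ for all $x\in E$.
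\end{enumerate}
\end{theorem}

\end{document}
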